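\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ET}{E_{\mathrm T}}
\newcommand{\ES}{E_{\mathrm S}}
\newcommand{\II}{\int_0^T\!\!\!\int_\Om}
\newcommand{\III}{\int_0^T\!\!\!\int_0^T\!\!\!\int_\Om}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Comparison for Trudinger's equation]{A short proof of comparison and
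uniqueness for Trudinger's equation with H\"older continuous boundary values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Trudinger's equation, comparison principle, uniqueness,
exponential weight}
\subjclass[2020]{Primary 35K65; Secondary 35B51, 35D30}

\begin{abstract}
We give a short, self-contained proof of the comparison principle and the
uniqueness theorem of Anttila and Parviainen for sign-changing solutions of
\[
  \partial_t\bigl(|u|^{p-2}u\bigr)=\Div\bigl(|\nabla u|^{p-2}\nabla u\bigr)
  \quad\text{in }\Om\times(0,T)
\]
whose lateral boundary values are H\"older continuous in time. Their full range
of H\"older exponents is obtained. An exponential weight in the test function
lets one computation cover every $p>1$, and no maximum principle is needed.
\end{abstract}
\maketitle

\section{Introduction}

A comparison principle for sign-changing weak sub- and supersolutions of
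Trudinger's equation \cite{Tru68}
\begin{equation}\label{PDE}
  \partial_t\bigl(|u|^{p-2}u\bigr)=\Div\bigl(|\nabla u|^{p-2}\nabla u\bigr),
  \qquad 1<p<\infty,
\end{equation}
was recently proved by Anttila and Parviainen \cite{AP26}. It applies when the
two functions are separated on the parabolic boundary by a function that is
$\alpha$-H\"older continuous in time, with $\alpha$ larger than
\begin{equation}\label{alpha0}
  \alpha_0:=\begin{cases}
    1/p, & 1<p<2,\\
    (2p-2)/(3p-2), & p\ge2.
  \end{cases}
\end{equation}
This note gives a simpler proof of that result, Theorem~\ref{thm:comparison},
and of the uniqueness it implies, Theorem~\ref{thm:unique}.

Weak solutions are not assumed to have time derivatives, and so one cannot
simply test with a truncation of $u-v$. For time-independent boundary values,
Otto \cite{Otto96} overcame this by truncating $u(x,t)-v(x,s)$, in the spirit of
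Kru\v{z}kov \cite{Kru70}. When the boundary values move, this difference may be
positive on $\partial\Om$. Anttila, Lindqvist and Parviainen \cite{ALP26}
prevented that by a strict gap between the boundary values, and deduced
uniqueness for $C^2$ data and $p\ge2$. The idea of \cite{AP26} is to truncate at
a level $\delta(x)$ which is much higher on the boundary than inside, and to
control $\nabla\delta$ by the ellipticity of the equation.

We keep that idea, and Otto's doubling, but truncate the weighted difference
\[
  e^{\lambda\dist(x,\partial\Om)}\bigl(u(x,t)-v(x,s)\bigr)
\]
at a constant level. In other words, $\delta$ decays exponentially. In
\cite{AP26} the ranges $p<2$ and $p\ge2$ each have their own three-parameter
profile $\delta$, their own absorption inequality and their own error estimates.
A maximum principle is proved to bound the error in the time term, and two
successive limits are taken. All of this can be dropped. Since
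$|\nabla\delta|\le\lambda\delta$, the elliptic term has the right sign except
where $\nabla u$ and $\nabla v$ are close. Both errors then reduce to the modulus
of continuity of $z\mapsto|z|^{p-2}z$, used once for scalars and once for
vectors.

For non-negative solutions, earlier comparison and uniqueness theorems are found
in \cite{IMJ97,LL22,BS24} under positivity assumptions, and in \cite{LPS25} for
$C^2$ data. The regularity theory of \eqref{PDE}, for which see
\cite{KK07,BDL21}, plays no role below. We use only standard facts about Sobolev
functions on Lipschitz domains.

\subsection*{Plan of the proof}
Put $r=\min\{p,2\}$. If $|t-s|<\eps$, then $u(t)-v(s)$ is at most
$\delta_0=H\eps^\alpha$ on $\partial\Om$, where $H$ is the H\"older constant.
Truncating at the level $\delta=\delta_0e^{-\lambda\dist(x,\partial\Om)}$
therefore gives an admissible test function. Proposition~\ref{prop:doubling}
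turns it into the usual $L^1$ contraction inequality, up to a temporal and a
spatial error,
\[
  \frac1\eps\int_\Om\delta^{r-1}(|u|+|v|)^{p-r}\dd x
  \quad\text{and}\quad
  \lambda^r\int_\Om\delta^{r-1}(|\nabla u|+|\nabla v|)^{p-r}\dd x .
\]
The common weight $\delta^{r-1}$ is concentrated within distance $1/\lambda$ of
the boundary. Lemma~\ref{lem:errors} uses this to bound the errors by
$\delta_0^{r-1}/(\eps\lambda)$ and $\delta_0^{r-1}\lambda^{r-r/p}$. When
$\lambda$ makes these bounds equal, they are of order
$\eps^{(r-1)(\alpha-\alpha_0)}$, and we let $\eps\downarrow0$.

\section{Preliminaries}

Let $p>1$ and $T>0$, let $\Om\subset\R^n$ be a bounded Lipschitz domain, and set
$\Om_T:=\Om\times(0,T)$. We write
\[
  r:=\min\{p,2\},\qquad \rho(x):=\dist(x,\partial\Om),\qquad
  \eta(z):=\min\{(z-1)^+,1\}.
\]
For scalars and vectors alike, $A(z):=|z|^{p-2}z$ and $A(0):=0$. Powers with
exponent zero equal $1$, and $u(t)$ stands for $u(\cdot,t)$. Two classical
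inequalities are needed, with a constant $K=K(p)$:
\begin{align}
  |A(a)-A(b)|&\le K(|a|+|b|)^{p-r}|a-b|^{r-1},\label{modulus}\\
  |A(a)-A(b)|\,|a-b|&\le K\ip{A(a)-A(b),a-b}.\label{angle}
\end{align}
Their proof is recalled in Appendix~\ref{app}. The angle condition \eqref{angle}
is the property called $\delta$-monotonicity in \cite{Kov07}.

The trace operator $\tr:W^{1,p}(\Om)\to L^p(\partial\Om)$ has kernel
$W^{1,p}_0(\Om)$, and it acts by restriction on functions continuous in
$\overline\Om$. It commutes with multiplication by Lipschitz functions on
$\overline\Om$ and with composition with Lipschitz maps $\R\to\R$.

\subsection{Terminology}
The following notions are those of \cite{AP26}. In all of them $u$, $v$ and
$\psi$ belong to $L^p(0,T;W^{1,p}(\Om))$.

\begin{definition}
The function $u$ is a \emph{weak subsolution} of \eqref{PDE} if
\begin{equation}\label{weak}
  \II\ip{A(\nabla u),\nabla\theta}\dd x\dd t\le\II A(u)\,\partial_t\theta\dd x\dd t
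\end{equation}
whenever $0\le\theta\in C_0^\infty(\Om_T)$. It is a \emph{weak supersolution} if
$-u$ is a weak subsolution, and a \emph{solution} if it is both.
\end{definition}

\begin{definition}\label{def:order}
We write $u\le v$ on the parabolic boundary $\partial_{\mathcal P}\Om_T$ if
$(u-v)^+\in L^p(0,T;W_0^{1,p}(\Om))$ and
\[
  \lim_{h\downarrow0}\frac1h\int_h^{2h}\!\!\!\int_\Om
  \bigl(A(u)-A(v)\bigr)^+\dd x\dd t=0.
\]
\end{definition}

\begin{definition}\label{def:CD}
Let $\psi\in C(\overline{\Om_T})$. A solution $u$ solves the
\emph{Cauchy--Dirichlet problem} with boundary values $\psi$ if
$u-\psi\in L^p(0,T;W_0^{1,p}(\Om))$ and $A(u(t))-A(\psi(t))\to0$ in $L^1(\Om)$
as $t\downarrow0$.
\end{definition}

We call $\psi\in C(\overline{\Om_T})$ \emph{$\alpha$-H\"older continuous in time}
if, for some $H>0$,
\begin{equation}\label{holder}
  |\psi(x,t)-\psi(x,s)|\le H|t-s|^\alpha,\qquad x\in\partial\Om,\quad t,s\in(0,T).
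\end{equation}

\section{Doubling of time variables}

We first compare a subsolution with a function of $x$ alone. The convexity
argument in the proof is a known one; see \cite{AL83}, \cite[Lemma~1]{Otto96}
and \cite[Lemma~3.3]{ALP26}.

\begin{lemma}\label{lem:key}
Let $u$ be a weak subsolution, $f\in W^{1,p}(\Om)$ and
$0\le\gamma\in C_0^\infty(0,T)$. Let $\delta$ be a positive Lipschitz function on
$\overline\Om$, and put $\varphi:=\eta((u-f)/\delta)$. If
$\gamma\varphi\in L^p(0,T;W_0^{1,p}(\Om))$, then
\begin{align*}
  \II\gamma\ip{A(\nabla u),\nabla\varphi}\dd x\dd t
  &\le\II\bigl(A(u)-A(f)\bigr)^+\gamma'\dd x\dd t\\
  &\quad+2K\II\delta^{r-1}(|u|+|f|)^{p-r}|\gamma'|\dd x\dd t.
\end{align*}
\end{lemma}

\begin{proof}
Define
\[
  q(x,t):=\int_{f(x)}^{u(x,t)}\eta\Bigl(\frac{z-f(x)}{\delta(x)}\Bigr)A'(z)\dd z .
\]
The factor $\eta$ takes values in $[0,1]$, vanishes for $z\le f$ and equals $1$
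for $z\ge f+2\delta$. Hence $q=0$ where $u\le f$, while for $u>f$ the difference
$A(u)-A(f)-q$ lies between $0$ and $A(\min\{u,f+2\delta\})-A(f)$. By
\eqref{modulus},
\begin{equation}\label{q-error}
  0\le\bigl(A(u)-A(f)\bigr)^+-q\le2K\delta^{r-1}(|u|+|f|)^{p-r}.
\end{equation}
Since $\eta$ and $A$ are non-decreasing, we also have
\[
  \bigl(A(u(t-h))-A(u(t))\bigr)\varphi(t)\le q(t-h)-q(t).
\]
For small $h>0$, the average $\theta_h(t):=\frac1h\int_t^{t+h}\gamma\varphi\dd\tau$
may be used in \eqref{weak}. To see this, approximate $\gamma\varphi$ in
$L^p(0,T;W_0^{1,p}(\Om))$ by non-negative test functions, and note that $A(u)$
and $A(\nabla u)$ lie in $L^{p/(p-1)}(\Om_T)$. Thus
\begin{align*}
  \II\ip{A(\nabla u),\nabla\theta_h}\dd x\dd t
  &\le\II\frac{A(u(t-h))-A(u(t))}{h}\,\varphi(t)\gamma(t)\dd x\dd t\\
  &\le\II\frac{q(t-h)-q(t)}h\,\gamma(t)\dd x\dd t\\
  &=\II q(t)\,\frac{\gamma(t+h)-\gamma(t)}h\dd x\dd t .
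\end{align*}
As $h\downarrow0$ we have $\nabla\theta_h\to\gamma\nabla\varphi$ in $L^p(\Om_T)$,
and the last line tends to the integral of $q\gamma'$. Now apply \eqref{q-error}.
\end{proof}

Fix $0\le J\in C_0^\infty(-1,1)$ with integral $1$, and let
$J_\eps(\tau):=\eps^{-1}J(\tau/\eps)$. Given positive numbers $\eps$, $\delta_0$
and $\lambda$, from now on we take
\[
  \delta(x):=\delta_0e^{-\lambda\rho(x)},\qquad
  D_\eps:=\{(t,s)\in(0,T)^2:|t-s|<\eps\}.
\]
For $u,v\in L^p(0,T;W^{1,p}(\Om))$ the temporal and spatial errors are
\begin{align*}
  \ET(t,s)&:=\frac1\eps\int_\Om\delta^{r-1}\bigl(|u(t)|+|v(s)|\bigr)^{p-r}\dd x,\\
  \ES(t,s)&:=\lambda^r\int_\Om\delta^{r-1}
    \bigl(|\nabla u(t)|+|\nabla v(s)|\bigr)^{p-r}\dd x .
\end{align*}

\begin{proposition}\label{prop:doubling}
Let $u$ be a weak subsolution, $v$ a weak supersolution, $0<\eps<1$ and
$0\le\zeta\in C_0^\infty(\eps,T-\eps)$. If $\tr(u(t)-v(s))\le\delta_0$ for almost
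every $(t,s)\in D_\eps$, then
\begin{equation}\label{doubled}
\begin{split}
  &\III\bigl(A(u(t))-A(v(s))\bigr)^+\zeta'(t)J_\eps(t-s)\dd x\dd t\dd s\\
  &\qquad\ge-\frac C\eps\iint_{D_\eps}(\ET+\ES)\dd t\dd s,
\end{split}
\end{equation}
where $C$ depends only on $p$, $\zeta$ and $J$.
\end{proposition}

\begin{proof}
Set
\[
  w:=u(t)-v(s),\qquad F:=A(\nabla u(t))-A(\nabla v(s)),\qquad
  \varphi:=\eta(w/\delta).
\]
The function $\gamma(t,s):=\zeta(t)J_\eps(t-s)$ belongs to $C_0^\infty(D_\eps)$
and satisfies
\begin{equation}\label{gamma}
  \partial_t\gamma+\partial_s\gamma=\zeta'(t)J_\eps(t-s),\qquad
  0\le\gamma\le\frac C\eps,\qquad
  |\partial_t\gamma|+|\partial_s\gamma|\le\frac C{\eps^2}.
\end{equation}
Because $\delta=\delta_0$ on $\partial\Om$, we have $\tr(w/\delta)\le1$ and so
$\varphi\in W_0^{1,p}(\Om)$ for almost every $(t,s)\in D_\eps$.
Lemma~\ref{lem:key} therefore applies in the variable $t$ to $u$ with $f=v(s)$,
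and in the variable $s$ to $-v$ with $f=-u(t)$. The function $\varphi$ is the same
both times. Integrating over the remaining variable and adding, we find that the
left side of \eqref{doubled} is at least
\begin{equation}\label{sum}
  \III\gamma\ip{F,\nabla\varphi}\dd x\dd t\dd s
  -\frac C\eps\iint_{D_\eps}\ET\dd t\dd s .
\end{equation}

Outside the set $\{\delta<w<2\delta\}$ we have $\nabla\varphi=0$ almost
everywhere. On this set $\nabla\varphi=\nabla w/\delta+\lambda(w/\delta)\nabla\rho$,
so \eqref{angle} and $|\nabla\rho|\le1$ give
\[
  \ip{F,\nabla\varphi}\ge|F|\Bigl(\frac{|\nabla w|}{K\delta}-2\lambda\Bigr).
\]
The right side is non-negative unless $|\nabla w|<2K\lambda\delta$, and in that
case \eqref{modulus} bounds $|F|$. Hence, almost everywhere,
\[
  \ip{F,\nabla\varphi}\ge-2\lambda K(2K\lambda\delta)^{r-1}
  \bigl(|\nabla u(t)|+|\nabla v(s)|\bigr)^{p-r}.
\]
Inserting this in \eqref{sum} and using \eqref{gamma} proves \eqref{doubled}.
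\end{proof}

\section{Error terms}

Both errors carry the weight $\delta^{r-1}$, and a single inequality for
exponential weights estimates them.

\begin{lemma}\label{lem:errors}
Let $\sigma:=r-r/p$ and
$N(t,s):=1+\|u(t)\|_{W^{1,p}(\Om)}^p+\|v(s)\|_{W^{1,p}(\Om)}^p$. Then, with
$C=C(p,\Om)$,
\[
  \ET\le C\,\frac{\delta_0^{r-1}}{\eps\lambda}\,N
  \qquad\text{and}\qquad
  \ES\le C\,\delta_0^{r-1}\lambda^\sigma N .
\]
\end{lemma}

\begin{proof}
We use the following form of the trace inequality:
\begin{equation}\label{layer}
  \int_\Om e^{-\mu\rho}|g|\dd x\le\frac{C(\Om)}\mu\,\|g\|_{W^{1,1}(\Om)},
  \qquad \mu>0,\quad g\in W^{1,1}(\Om).
\end{equation}
Indeed, for some $c,\ell>0$ the set $\{x\in\Om:\rho(x)<c\}$ is covered by finitely
many patches $\{(y,G(y)+\tau):y\in B,\ 0<\tau<\ell\}\subset\Om$ on which
$\rho\ge c\tau$. Here the coordinates are rotated, $B\subset\R^{n-1}$ is a ball and
$G$ is Lipschitz. On almost every vertical segment of a patch,
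\[
  \int_0^\ell e^{-\mu\rho}|g|\dd\tau\le\frac1{c\mu}\sup_\tau|g|
  \le\frac1{c\mu}\int_0^\ell\Bigl(\frac{|g|}\ell+|\nabla g|\Bigr)\dd\tau ,
\]
and we integrate in $y$. Where $\rho\ge c$, simply $e^{-\mu\rho}\le1/(c\mu)$. This
proves \eqref{layer}.

Take $\mu=(r-1)\lambda$, so that $\delta^{r-1}=\delta_0^{r-1}e^{-\mu\rho}$. The
function $g=1+|u(t)|^p+|v(s)|^p$ satisfies $(|u(t)|+|v(s)|)^{p-r}\le Cg$ and
$\|g\|_{W^{1,1}(\Om)}\le CN$. Thus \eqref{layer} gives the bound for $\ET$. Next
let $M=|\nabla u(t)|+|\nabla v(s)|$. By H\"older's inequality and \eqref{layer}
with $g=1$,
\begin{equation}\label{gradient}
  \int_\Om e^{-\mu\rho}M^{p-r}\dd x
  \le\Bigl(\frac C\mu\Bigr)^{r/p}\Bigl(\int_\Om e^{-\mu\rho}M^p\dd x\Bigr)^{1-r/p}
  \le C\lambda^{-r/p}N,
\end{equation}
which gives the bound for $\ES$.
\end{proof}

\section{Comparison principle and uniqueness}

We can now prove the two theorems of \cite{AP26}, with $\alpha_0$ given by
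\eqref{alpha0}.

\begin{theorem}[Uniqueness]\label{thm:unique}
Let $\psi\in C(\overline{\Om_T})\cap L^p(0,T;W^{1,p}(\Om))$ be $\alpha$-H\"older
continuous in time, where $\alpha_0<\alpha\le1$. Then the Cauchy--Dirichlet problem
with boundary values $\psi$ has at most one solution.
\end{theorem}

\begin{theorem}[Comparison]\label{thm:comparison}
Let $\psi$ be as in Theorem~\ref{thm:unique}. If a weak subsolution $u$ and a weak
supersolution $v$ of \eqref{PDE} satisfy $u\le\psi$ and $\psi\le v$ on
$\partial_{\mathcal P}\Om_T$, then $u\le v$ almost everywhere in $\Om_T$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
For almost all $t$ and $s$ we have $\tr u(t)\le\psi(t)$ and $\psi(s)\le\tr v(s)$
on $\partial\Om$. By \eqref{holder},
\[
  \tr\bigl(u(t)-v(s)\bigr)\le H|t-s|^\alpha .
\]
Fix $0\le\zeta\in C_0^\infty(0,T)$. For all small $\eps$,
Proposition~\ref{prop:doubling} applies with
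\[
  \delta_0:=H\eps^\alpha,\qquad \lambda:=\eps^{-1/(1+\sigma)} .
\]
The ratio $\sigma/(1+\sigma)$ equals $(p-1)/p$ if $r=p$ and $(2p-2)/(3p-2)$ if
$r=2$. It is therefore $(r-1)\alpha_0$, and
\[
  \frac1{\eps\lambda}=\lambda^\sigma=\eps^{-\sigma/(1+\sigma)}
  =\eps^{-(r-1)\alpha_0}.
\]
Moreover $\eps^{-1}\iint_{D_\eps}N\dd t\dd s\le2\int_0^TN(t,t)\dd t<\infty$. By
Lemma~\ref{lem:errors}, the right side of \eqref{doubled} is at least
$-C\eps^{(r-1)(\alpha-\alpha_0)}$ with $C$ independent of $\eps$. This bound tends
to $0$ as $\eps\downarrow0$.

On the left side of \eqref{doubled}, replacing $v(s)$ by $v(t)$ changes the
integral by at most
\[
  \|\zeta'\|_\infty\sup_{|h|<\eps}\int_{\supp\zeta}\int_\Om
  |A(v(t))-A(v(t-h))|\dd x\dd t,
\]
which tends to $0$ because translation is continuous in $L^1$. We conclude that
\[
  \int_0^TY\zeta'\dd t\ge0,\qquad\text{where}\quad
  Y(t):=\int_\Om\bigl(A(u(t))-A(v(t))\bigr)^+\dd x .
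\]
As $\zeta\ge0$ was arbitrary, $Y$ agrees almost everywhere with a non-increasing
function. Since
\[
  (A(u)-A(v))^+\le(A(u)-A(\psi))^++(A(\psi)-A(v))^+,
\]
Definition~\ref{def:order} shows that the mean of $Y$ over $(h,2h)$ tends to $0$
as $h\downarrow0$. Hence $Y=0$ almost everywhere. As $A$ is strictly increasing,
$u\le v$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
By Definition~\ref{def:CD}, every solution $u$ of the problem satisfies both
$u\le\psi$ and $\psi\le u$ on $\partial_{\mathcal P}\Om_T$. So
Theorem~\ref{thm:comparison} applies to any two solutions, in either order.
\end{proof}

\begin{remark}
For $p>2$ both theorems also hold at the endpoint $\alpha=\alpha_0$. Keeping the
middle term of \eqref{gradient} and using H\"older's inequality in $(t,s)$, we get
\[
  \frac1\eps\iint_{D_\eps}\ES\dd t\dd s\le C\delta_0\lambda^\sigma
  \Bigl(\II e^{-\lambda\rho}\bigl(|\nabla u|^p+|\nabla v|^p\bigr)\dd x\dd t
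  \Bigr)^{1-2/p}.
\]
The last factor tends to $0$ as $\lambda\to\infty$. With
$\lambda=L\eps^{-1/(1+\sigma)}$ and $L$ fixed, the right side of \eqref{doubled} is
therefore at least $-C/L-o(1)$ as $\eps\downarrow0$, where $C$ does not depend on
$L$. Let $L\to\infty$ and finish as before.
\end{remark}

\appendix

\section{Algebraic inequalities}\label{app}

For completeness we include the standard proof of \eqref{modulus} and
\eqref{angle}. Let $a\ne b$ and $z_\tau:=b+\tau(a-b)$. For $z\neq0$ the matrix
$DA(z)$ is symmetric, and each of its eigenvalues is $|z|^{p-2}$ or
$(p-1)|z|^{p-2}$. Hence $A(a)-A(b)=S(a-b)$, where $S:=\int_0^1DA(z_\tau)\dd\tau$ is
symmetric with eigenvalues between $\min\{1,p-1\}\,m$ and $\max\{1,p-1\}\,m$, and
\[
  m:=\int_0^1|z_\tau|^{p-2}\dd\tau .
\]
This gives \eqref{angle}, and it reduces \eqref{modulus} to a bound for $m$. If
$p\ge2$, then $m\le(|a|+|b|)^{p-2}$. If $p<2$, let $\tau_0\in\R$ minimize
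$|z_\tau|$. Then $|z_\tau|\ge|\tau-\tau_0|\,|a-b|$, and so
$m\le\frac2{p-1}|a-b|^{p-2}$. \qed

\end{document}
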